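\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\theoremstyle{definition}
\newtheorem{assumption}[proposition]{Assumption}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\bA}{\overline{\mathcal A}}
\newcommand{\bB}{\overline{\mathcal B}}
\newcommand{\F}{\mathbb F}
\newcommand{\sF}{\mathsf F}
\newcommand{\DD}{\mathbf D}
\newcommand{\T}{\mathsf T}

\title[A short proof of spin Littlewood identities]{A short proof of the two-parameter Littlewood identity for spin $q$-Whittaker polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
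Gavrilova and Korotkikh proved a two-parameter skew Littlewood identity for inhomogeneous spin $q$-Whittaker polynomials by means of the $q$-Onsager algebra and new boundary Yang-Baxter equations. We deduce this identity, in full generality, from the skew Cauchy identity and the symmetry of the polynomials. One of the two boundary parameters is treated as an additional variable, after which the only sum to evaluate is the $q$-binomial series.

The same observation proves their reflection and boundary equations without the $q$-Onsager algebra. We also include a brief proof of the companion identity for stable spin Hall-Littlewood functions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
A Littlewood identity expresses a weighted sum of symmetric polynomials as a product. A typical example for Schur polynomials is \cite[Chapter I.5]{Mac95}
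\begin{equation}\label{schur}
\sum_\lambda u^{\lambda_1-\lambda_2+\lambda_3-\cdots}s_\lambda(x_1,\dots,x_n)=\prod_{i}\frac1{1-ux_i}\prod_{i<j}\frac1{1-x_ix_j}.
\end{equation}
Warnaar \cite{War06} found an identity with two parameters $u,v$ for Hall-Littlewood polynomials. In terms of the dual family of $q$-Whittaker polynomials it reads
\begin{equation}\label{warnaar}
\sum_\lambda h_{\lambda'}(u,v)\,Q_\lambda(x_1,\dots,x_n;q,0)=\prod_i\frac1{(ux_i,vx_i;q)_\infty}\prod_{i<j}\frac1{(x_ix_j;q)_\infty},
\end{equation}
where $h_{\lambda'}(u,v)$ is a product of Rogers-Szeg\H{o} polynomials.

Both families have deformations coming from vertex models: the spin Hall-Littlewood functions \cite{Bor17}, \cite{BP18} and the spin $q$-Whittaker polynomials \cite{BW21}, \cite{BK24}, \cite{Kor24}. Littlewood identities for the first family appear in \cite{Gav23}, \cite{FG26} and \cite{CD}. In the last of these, Chen and Ding prove the homogeneous two-parameter identity by a computation with $2\times2$ matrices. Gavrilova and Korotkikh \cite{GK26} lifted Warnaar's identity to both families with all inhomogeneities present.

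The spin $q$-Whittaker case is the harder one, and the only proof we know of is that of \cite{GK26}. It has five steps. First, covectors preserved by a $q$-Onsager subalgebra of $U_q(L\mathfrak{sl}_2)$ are classified. Second, they are used to build an infinite reflection matrix and to prove a boundary Yang-Baxter equation. Third, this matrix is moved through a row of vertices. Fourth, an infinite sum of its entries is evaluated by a limit transition. Finally, the skew Cauchy identity gives an induction on the number of variables.

Our goal is to show that the first four steps can be dropped. We replace them by Lemma \ref{key}, which is proved by regrouping the factors of a product. It says that the coefficients of the identity arise from the monomial weight in \eqref{schur} in two ways: by removing a horizontal strip, and by adding one. So $v$ becomes a variable on the same footing as $x_1,\dots,x_n$, and the induction needs no further input.

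The idea of producing a boundary parameter from a variable is not ours. Warnaar introduces his second parameter by the Pieri rule \cite[Section 3.1]{War06}, and the first half of Lemma \ref{key} is the spin version of his computation. The boundary weights of half-space Macdonald processes \cite{BBC20} are built in the same spirit. The new point concerns the inhomogeneities. Adding a strip gives the right coefficients when the two parameter sequences are offset by one step, and this is exactly the offset that the extra variable creates in the Cauchy identity.

\subsection{Littlewood identities}
Let $\A=(a_0,a_1,\dots)$ and $\bA=(a_0^{-1},a_1^{-1},\dots)$. The coefficients in the identities of \cite{GK26} are made of the Al-Salam-Chihara polynomials
$$
h_m(u,v\mid a)=\sum_{k+l=m}(uv)^k\frac{(a/v;q)_k(av;q)_l}{(a^2;q)_m}\frac{(q;q)_m}{(q;q)_k(q;q)_l}.
$$
Namely, put $\bA^{\lambda}=\prod_{r\ge1}a_{r-1}^{-\lambda'_r}$ and
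$$
h_\lambda(u,v\mid\A)=\prod_{r\text{ even}}h_{m_r(\lambda)}(u,v\mid a_r)\prod_{r\text{ odd}}v^{m_r(\lambda)}h_{m_r(\lambda)}(u,v^{-1}\mid a_r),
$$
where $r\geq1$. The main statement is about the spin $q$-Whittaker polynomials $\F_\lambda$.

\begin{theoremAlph}[Theorem \ref{main} in the text]\label{thmA}
The sum
$$
\sum_\lambda h_{\lambda'}(u,v\mid\A)\,\bA^{\lambda'}\,\F_\lambda(x_1,\dots,x_n\mid\A,\bA)
$$
is equal to
\begin{equation}\label{Psi}
\Psi_n:=\prod_{i=1}^n\frac{(a_iu,a_iv,a_ix_i;q)_\infty}{(x_iu,x_iv,a_i^2;q)_\infty}\prod_{1\le i<j\le n}\frac{(a_ix_j,a_jx_i;q)_\infty}{(x_ix_j,a_ia_j;q)_\infty}.
\end{equation}
\end{theoremAlph}

Its companion is about the stable spin Hall-Littlewood functions $\sF_\lambda$.

\begin{theoremAlph}[Theorem \ref{HL} in the text]\label{thmB}
Under Assumption \ref{ass}, the sum
$$
\sum_\lambda h_{\lambda}(u,v\mid\A)\,\bA^{\lambda}\,\sF_\lambda(x_1,\dots,x_n\mid\A,\bA)
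$$
is equal to
\begin{equation}\label{Ups}
\Upsilon_n:=\prod_{i=1}^n\frac{(1-ux_i)(1-vx_i)}{1-x_i^2}\prod_{1\le i<j\le n}\frac{1-qx_ix_j}{1-x_ix_j}.
\end{equation}
\end{theoremAlph}

These are Theorems D and C of \cite{GK26}. We prove their skew versions, under the same hypotheses as there. For Theorem \ref{thmB} we claim no new mechanism. Our proof is the $2\times2$ argument of \cite{CD} and \cite{GK26}, arranged so that there is one scalar equation to check in each column.

\subsection{Reflection equations}
The proof of Theorem \ref{thmA} uses no reflection equation. Conversely, the monomial weight behind it gives a direct proof of the three reflection and boundary equations of \cite[Theorems A and B]{GK26}, see Theorem \ref{refl}. There the $q$-Onsager algebra is replaced by a cancellation of two $q$-binomial series.

\subsection{Layout of the text}
Section 2 recalls the spin $q$-Whittaker polynomials and the two known properties that we use. Section 3 proves the main theorem. Sections 4 and 5 treat the spin Hall-Littlewood identity and the reflection equations; neither is needed for Section 3.

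\subsection{Notation}
We write $(a;q)_m=\prod_{k=0}^{m-1}(1-aq^k)$ and $(a,b;q)_\infty=(a;q)_\infty(b;q)_\infty$. For a partition $\lambda$, we denote by $\lambda'$, $|\lambda|$, $l(\lambda)$ its conjugate, size and length, and $m_r(\lambda)=\lambda'_r-\lambda'_{r+1}$. The relation $\mu\prec\lambda$ means $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$. The shift of a sequence is $\tau\A=(a_1,a_2,\dots)$.

All our formulas are written in terms of the polynomials $g_m$ from the $q$-binomial theorem:
\begin{equation}\label{qbin}
g_m(x,a)=\frac{(x-a)(x-aq)\cdots(x-aq^{m-1})}{(q;q)_m},\qquad \sum_{m\ge0}g_m(x,a)T^m=\frac{(aT;q)_\infty}{(xT;q)_\infty}.
\end{equation}
We set $g_m=0$ for $m<0$. For $r\ge0$ let $t_r=u$ if $r$ is odd and $t_r=1$ if $r$ is even. Then the definition of $h_\lambda$ becomes
\begin{equation}\label{hdef}
h_\lambda(u,v\mid\A)=\prod_{r\ge1}h^{(r)}_{m_r(\lambda)},\qquad
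h^{(r)}_m=\sum_{k+l=m}t_{r-1}^k\,t_r^l\,\frac{g_k(v,a_r)\,g_l(1,va_r)}{g_m(1,a_r^2)}.
\end{equation}

\section{Inhomogeneous spin $q$-Whittaker polynomials}

\subsection{Definition and properties}
Let $\B=(b_0,b_1,\dots)$ be a second sequence of parameters. In one variable,
$$
\F_{\lambda/\mu}(x\mid\A,\B)=\prod_{r\ge1}b_{r-1}^{\mu_r-\lambda_r}\,\frac{g_{\lambda_r-\mu_r}(x,a_r)\,g_{\mu_r-\lambda_{r+1}}(1,x/b_r)}{g_{\mu_r-\mu_{r+1}}(1,a_{r+1}/b_r)},
$$
which vanishes unless $\mu\prec\lambda$. The polynomials in several variables and their duals are
\begin{align*}
\F_{\lambda/\mu}(x_1,\dots,x_n\mid\A,\B)&=\sum_\nu\F_{\lambda/\nu}(x_1\mid\A,\B)\,\F_{\nu/\mu}(x_2,\dots,x_n\mid\tau\A,\B),\\
\F^*_{\lambda/\mu}(x_1,\dots,x_n\mid\A,\B)&=\frac{\psi_{\lambda'}(\A,\B)}{\psi_{\mu'}(\tau^n\A,\B)}\,\F_{\lambda/\mu}(x_1,\dots,x_n\mid\A,\B),
\end{align*}
where $\psi_{\lambda'}(\A,\B)=\prod_{r\ge1}(b_{r-1}/a_{r-1})^{\lambda_r}\big/g_{\lambda_r-\lambda_{r+1}}(1,a_r/b_r)$. We use the following two published results.

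\begin{proposition}[{\cite[Theorem 5.9]{BK24}}]\label{sym}
The polynomial $\F_{\lambda/\mu}(x_1,\dots,x_n\mid\A,\B)$ is symmetric in $x_1,\dots,x_n$.
\end{proposition}

\begin{proposition}[{\cite[Theorem 5.8]{Kor24}}]\label{cauchy}
As formal power series in $x,y,q$,
\begin{multline*}
\sum_\lambda\F_{\lambda/\mu}(x\mid\A,\B)\,\F^*_{\lambda/\nu}(y\mid\bB,\bA)\\
=\frac{(a_1y,x/b_1;q)_\infty}{(xy,a_1/b_1;q)_\infty}\sum_\rho\F^*_{\mu/\rho}(y\mid\bB,\tau\bA)\,\F_{\nu/\rho}(x\mid\A,\tau\B).
\end{multline*}
\end{proposition}

\subsection{Row operators}\label{rows}
We restate these results for the case when both sequences come from shifts of $\A$. For $i,j\ge0$ define matrices indexed by partitions:
\begin{align*}
\langle\lambda|U^{i,j}(x)|\mu\rangle&=\prod_{r\ge1}\frac{g_{\lambda_r-\mu_r}(x,a_{r+i})\,g_{\mu_r-\lambda_{r+1}}(1,xa_{r+j})}{g_{\mu_r-\mu_{r+1}}(1,a_{r+i+1}a_{r+j})},\\
\langle\mu|D^{i,j}(y)|\lambda\rangle&=\prod_{r\ge1}\frac{g_{\lambda_r-\mu_r}(y,a_{r+j})\,g_{\mu_r-\lambda_{r+1}}(1,ya_{r+i})}{g_{\lambda_r-\lambda_{r+1}}(1,a_{r+i}a_{r+j})}.
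\end{align*}
They differ from $\F$ and $\F^*$ by the monomials $p_j(\lambda)=\prod_{r\ge1}a_{r+j-1}^{\lambda_r}$:
\begin{equation}\label{dict}
\begin{aligned}
\F_{\lambda/\mu}(x\mid\tau^i\A,\tau^j\bA)&=\frac{p_j(\lambda)}{p_j(\mu)}\,\langle\lambda|U^{i,j}(x)|\mu\rangle,\\
\F^*_{\lambda/\mu}(y\mid\tau^j\A,\tau^i\bA)&=\frac{p_{j+1}(\mu)}{p_j(\lambda)}\,\langle\mu|D^{i,j}(y)|\lambda\rangle.
\end{aligned}
\end{equation}
Put $\DD^i(y_1,\dots,y_m)=D^{i,m-1}(y_m)\cdots D^{i,1}(y_2)D^{i,0}(y_1)$. Then
\begin{equation}\label{dict2}
\F^*_{\lambda/\mu}(y_1,\dots,y_m\mid\A,\tau^i\bA)=\frac{p_m(\mu)}{p_0(\lambda)}\,\langle\mu|\DD^i(y_1,\dots,y_m)|\lambda\rangle,
\end{equation}
so $\DD^i(y_1,\dots,y_m)$ is symmetric in its arguments by Proposition \ref{sym}. Next, apply Proposition \ref{cauchy} to the pair $(\tau^i\A,\tau^j\bA)$ and cancel the factor $p_{j+1}(\nu)/p_j(\mu)$. This gives
$$
D^{i,j}(y)\,U^{i,j}(x)=\frac{(a_{i+1}y,a_{j+1}x;q)_\infty}{(xy,a_{i+1}a_{j+1};q)_\infty}\,U^{i,j+1}(x)\,D^{i+1,j}(y).
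$$
Using it for $j=0,\dots,m-1$, we obtain
\begin{equation}\label{exchange}
\DD^i(y_1,\dots,y_m)\,U^{i,0}(x)=\prod_{j=1}^m\frac{(a_{i+1}y_j,a_jx;q)_\infty}{(xy_j,a_{i+1}a_j;q)_\infty}\;U^{i,m}(x)\,\DD^{i+1}(y_1,\dots,y_m).
\end{equation}

We work in the ring $\mathcal R$ of formal power series in $x_1,\dots,x_n,q$ whose coefficients are polynomials over $\mathbb Q$ in $u$, $v$, $a_r^{\pm1}$ and $(1-a_ia_j)^{-1}$, $i,j\geq1$. The columns of $D^{i,j}$ have finite support. In the column $\mu$ of $U^{i,j}(x_k)$ only $\lambda_1$ is unbounded, and the entry has order at least $\lambda_1-\mu_1-1$ in $(x_k,q)$. Thus the entries of every column tend to zero in $\mathcal R$. Products of such matrices with each other and with arbitrary row vectors are defined and associative. Since $\mathcal R$ embeds in a ring of power series in $v,x_1,\dots,x_n,q$, we may take $v$ as one of the $y_j$ in \eqref{exchange}.

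\section{Littlewood identity for spin $q$-Whittaker polynomials}

\subsection{Statement}

\begin{theorem}[Skew Littlewood identity, {\cite[Theorem 7.1]{GK26}}]\label{main}
For every partition $\mu$ the following holds in $\mathcal R$, with $\Psi_n$ given by \eqref{Psi}:
\begin{multline}\label{maineq}
\sum_\lambda h_{\lambda'}(u,v\mid\A)\,\bA^{\lambda'}\,\F_{\lambda/\mu}(x_1,\dots,x_n\mid\A,\bA)\\
=\Psi_n\sum_\lambda h_{\lambda'}(u,v\mid\tau^n\A)\,(\tau^n\bA)^{\lambda'}\,\F^*_{\mu/\lambda}(x_1,\dots,x_n\mid\A,\tau^n\bA).
\end{multline}
It also holds, with absolute convergence, for complex parameters such that all $a_r\ne0$ and
\begin{equation}\label{cond}
|q|<1,\qquad |x_k|<\max(1,|u|,|v|)^{-1},\qquad a_ia_jq^m\ne1\quad(i,j\ge1,\ m\ge0).
\end{equation}
\end{theorem}

Theorem \ref{thmA} is the case $\mu=\varnothing$.

\subsection{Summation over one row}
Let $\langle e|$ be the row vector with entries
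$$
\langle e|\lambda\rangle=u^{\lambda_1-\lambda_2+\lambda_3-\cdots}=\prod_{r\ge1}t_r^{\lambda_r-\lambda_{r+1}}.
$$

\begin{lemma}\label{key}
We have
\begin{align}
\langle e|D^{i,i}(y)|\lambda\rangle&=h_{\lambda'}(u,y\mid\tau^i\A)&&(i\ge0),\label{down}\\
\langle e|U^{i-1,i}(x)&=\frac{(a_iu;q)_\infty}{(xu;q)_\infty}\,\langle e|D^{i,i}(x)&&(i\ge1).\label{up}
\end{align}
\end{lemma}

\begin{proof}
Write $c_r=a_{r+i}$. For $\mu\prec\lambda$ put $k_r=\lambda_r-\mu_r$ and $l_r=\mu_r-\lambda_{r+1}$, so that
$$
\lambda_r-\lambda_{r+1}=k_r+l_r,\qquad \mu_r-\mu_{r+1}=k_{r+1}+l_r.
$$
Since $t_0=1$,
$$
\langle e|\mu\rangle\langle\mu|D^{i,i}(y)|\lambda\rangle=\prod_{r\ge1}t_{r-1}^{k_r}\,t_r^{l_r}\,\frac{g_{k_r}(y,c_r)\,g_{l_r}(1,yc_r)}{g_{k_r+l_r}(1,c_r^2)}.
$$
For fixed $\lambda$, choosing $\mu$ means splitting each $\lambda_r-\lambda_{r+1}$ as $k_r+l_r$, independently for different $r$. So the sum over $\mu$ is the product \eqref{hdef}, which proves \eqref{down}.

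For the other operator we group $l_r$ with $k_{r+1}$. Since $t_{r+1}=t_{r-1}$,
$$
\langle e|\lambda\rangle\langle\lambda|U^{i-1,i}(x)|\mu\rangle=u^{k_1}g_{k_1}(x,a_i)\prod_{r\ge1}t_{r-1}^{k_{r+1}}\,t_r^{l_r}\,\frac{g_{k_{r+1}}(x,c_r)\,g_{l_r}(1,xc_r)}{g_{k_{r+1}+l_r}(1,c_r^2)}.
$$
For fixed $\mu$, choosing $\lambda$ means choosing any $k_1\ge0$ and splitting each $\mu_r-\mu_{r+1}$ as $k_{r+1}+l_r$. The sum over $k_1$ is $(a_iu;q)_\infty/(xu;q)_\infty$ by \eqref{qbin}. The other sums give $h_{\mu'}(u,x\mid\tau^i\A)$ by \eqref{hdef}, and \eqref{up} follows from \eqref{down}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Note that $(\tau^j\bA)^{\lambda'}=p_j(\lambda)^{-1}$. Multiply \eqref{maineq} by $p_0(\mu)$ and use \eqref{dict}, \eqref{dict2} and \eqref{down}. The result is the $\mu$-th entry of
\begin{equation}\label{opform}
\langle e|\,\DD^0(v)\,U^{0,0}(x_1)U^{1,0}(x_2)\cdots U^{n-1,0}(x_n)=\Psi_n\,\langle e|\,\DD^n(x_1,\dots,x_n,v).
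\end{equation}
We prove \eqref{opform} by induction on $n$. For $n=0$ the two sides are the same. For $n\geq 1$, relation \eqref{exchange} and then \eqref{up} give
\begin{align*}
&\langle e|\,\DD^{n-1}(x_1,\dots,x_{n-1},v)\,U^{n-1,0}(x_n)\\
&\qquad=\frac{(a_nv,a_nx_n;q)_\infty}{(x_nv,a_n^2;q)_\infty}\prod_{j<n}\frac{(a_nx_j,a_jx_n;q)_\infty}{(x_jx_n,a_ja_n;q)_\infty}\;\langle e|\,U^{n-1,n}(x_n)\,\DD^n(x_1,\dots,x_{n-1},v)\\
&\qquad=\frac{\Psi_n}{\Psi_{n-1}}\;\langle e|\,\DD^n(x_1,\dots,x_{n-1},v,x_n).
\end{align*}
As $\DD^n$ is symmetric, we can exchange $v$ and $x_n$. This completes the induction and proves the formal identity. \qed

\subsection{Proof of the numerical version}
Fix $u,v$ and $\A$ with all $a_ia_j\neq1$ for $i,j\geq1$. Put $M=\max(1,|u|,|v|)$ and $L=l(\mu)+n$. All partitions in \eqref{maineq} have length at most $L$, so only finitely many $a_r$ occur. Let $G$ be the set of $(x_1,\dots,x_n,q)$ satisfying \eqref{cond} for these $a_r$. The excluded values of $q$ are discrete in the unit disc, so $G$ is a connected open neighborhood of the origin. The right-hand side of \eqref{maineq} is a finite sum, holomorphic on $G$. It is enough to show that the left-hand side converges absolutely and uniformly on compact sets $K\subset G$: then both sides are holomorphic on $G$, and their Taylor series at the origin agree by the formal identity.

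Choose $\rho>\max_{k}\max_K|x_k|$ and $M'>M$ with $\rho M'<1$. Since $q^k\to0$ geometrically and uniformly on $K$, formula \eqref{qbin} shows that, uniformly on $K$,
$$
g_m(x_k,a_r)=O(\rho^m),\qquad g_m(v,a_r)=O(M'^m),
$$
while $g_m(1,x_ka_r)$, $g_m(1,va_r)$ and $1/g_m(1,a_ia_j)$ are bounded. Also $|\langle e|\nu\rangle|\le M'^{|\nu|}$. Expand the $\mu$-th entry of the left-hand side of \eqref{opform} as a sum over chains $\nu\prec\lambda\succ\cdots\succ\mu$. Each matrix entry is a product over $r\le L$, so a chain with $|\lambda|=N$ contributes $O((\rho M')^N)$. There are at most $(N+1)^{(n+1)L}$ such chains, and the convergence follows. \qed

\section{Littlewood identity for spin Hall-Littlewood functions}

\subsection{Definition and statement}
Consider the matrices, with rows and columns indexed by $0,1$,
$$
L_r(m)=\frac1{1-xa_r}\begin{pmatrix}1-q^mxa_r&-x(1-q^m)\\ 1-q^ma_r^2&q^ma_r-x\end{pmatrix}.
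$$
For $\mu\prec\lambda$ let $\epsilon_r=\lambda'_r-\mu'_r\in\{0,1\}$, so that $m_r(\lambda)=m_r(\mu)+\epsilon_r-\epsilon_{r+1}$. Set
\begin{align*}
\langle\lambda|B(x)|\mu\rangle&=(-x)^{\epsilon_1}\prod_{r\ge1}L_r(m_r(\mu))_{\epsilon_r,\epsilon_{r+1}},\\
\langle\mu|B^*(x)|\lambda\rangle&=\langle\lambda|B(x)|\mu\rangle\prod_{r\ge1}\frac{g_{m_r(\mu)}(1,a_r^2)}{g_{m_r(\lambda)}(1,a_r^2)}=\prod_{r\ge1}L_r(m_r(\lambda))_{\epsilon_{r+1},\epsilon_r},
\end{align*}
and let all other entries be zero. The last equality holds because
$$
(-x)^i\,g_m(1,a_r^2)\,L_r(m)_{ij}=(-x)^j\,g_{m'}(1,a_r^2)\,L_r(m')_{ji}\qquad\text{for } m'=m+i-j.
$$
The stable spin Hall-Littlewood functions and their duals, normalized as in \cite{GK26}, are
\begin{align*}
\sF_{\lambda/\mu}(x_1,\dots,x_n\mid\A,\bA)&=(\bA^\mu/\bA^\lambda)\,\langle\lambda|B(x_1)\cdots B(x_n)|\mu\rangle,\\
\sF^*_{\lambda/\mu}(x_1,\dots,x_n\mid\A,\bA)&=(\bA^\lambda/\bA^\mu)\,\langle\mu|B^*(x_n)\cdots B^*(x_1)|\lambda\rangle.
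\end{align*}

\begin{assumption}\label{ass}
All parameters are complex, $|q|<1$ and $a_r\ne0$. The numbers $a_1,a_2,\dots$ lie in a compact set on which none of the functions $1-x_ia$ and $1-a^2q^m$, $m\geq0$, vanishes. There is $\theta<1$ with $\bigl|\frac{a_r-x_i}{1-x_ia_r}\bigr|<\theta$ for all $i$ and all $r\ge1$.
\end{assumption}

The last condition forces $x_ix_j\ne1$ for all $i,j$, since $x\mapsto1/x$ inverts the ratio. Under this assumption we have the skew Cauchy identity
\begin{equation}\label{HLcauchy}
B^*(x_j)B(x_i)=\frac{1-qx_ix_j}{1-x_ix_j}\,B(x_i)B^*(x_j).
\end{equation}
It is \cite[Corollary 4.10]{BP18} with the spin parameter of the zeroth column set to $0$.

\begin{theorem}[Skew Littlewood identity, {\cite[Theorem 5.3]{GK26}}]\label{HL}
Under Assumption \ref{ass}, for every partition $\mu$ and with $\Upsilon_n$ given by \eqref{Ups},
\begin{multline*}
\sum_\lambda h_\lambda(u,v\mid\A)\,\bA^\lambda\,\sF_{\lambda/\mu}(x_1,\dots,x_n\mid\A,\bA)\\
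=\Upsilon_n\sum_\lambda h_\lambda(u,v\mid\A)\,\bA^\lambda\,\sF^*_{\mu/\lambda}(x_1,\dots,x_n\mid\A,\bA).
\end{multline*}
\end{theorem}

\subsection{Summation over one row}
Let $\langle h|$ be the row vector with entries $h_\lambda(u,v\mid\A)$, and let $\phi(x)=(1-ux)(1-vx)/(1-x^2)$.

\begin{lemma}\label{HLrow}
For $x\in\{x_1,\dots,x_n\}$ we have $\langle h|B(x)=\phi(x)\langle h|B^*(x)$.
\end{lemma}

\begin{proof}
Let $\sigma_r=u+v$ for odd $r$ and $\sigma_r=1+uv$ for even $r$. By \eqref{hdef} and \eqref{qbin},
$$
H(T):=\sum_{m\ge0}g_m(1,a_r^2)\,h^{(r)}_mT^m=\frac{(a_rt_{r-1}T,\,a_rvt_rT;q)_\infty}{(vt_{r-1}T,\,t_rT;q)_\infty}.
$$
Hence $(1-\sigma_rT+uvT^2)H(T)=(1-a_r\sigma_{r+1}T+a_r^2uvT^2)H(qT)$. The coefficient of $T^{m+1}$ gives the usual recurrence, with $h^{(r)}_{-1}=0$:
\begin{equation}\label{rec}
(1-q^ma_r^2)\,h^{(r)}_{m+1}+uv(1-q^m)\,h^{(r)}_{m-1}=(\sigma_r-q^ma_r\sigma_{r+1})\,h^{(r)}_m.
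\end{equation}

Fix $\mu$ and $N\ge\mu_1$. Let $M_r$ be the matrix with entries $L_r(m)_{ij}\,h^{(r)}_{m+i-j}$, where $m=m_r(\mu)$. Summing over the $\epsilon_r$, we get
$$
\sum_{\lambda:\,\lambda_1\le N}\langle h|\lambda\rangle\langle\lambda|B(x)|\mu\rangle=(1,-x)\,M_1\cdots M_N\binom10,\qquad
\langle h|B^*(x)|\mu\rangle=(1,1)\,M_1^\T\cdots M_N^\T\binom10.
$$
Put
$$
\kappa_r=\frac{\sigma_r-x\sigma_{r+1}}{1-x^2},\qquad J_r=\begin{pmatrix}x&x\kappa_{r+1}\\ x\kappa_r&uv\end{pmatrix}.
$$
Then $\kappa_r+x\kappa_{r+1}=\sigma_r$, $J_{r+1}=J_r^\T$ and $(1,-x)J_1=x\phi(x)\,(1,1)$. The difference of the two off-diagonal entries of $M_rJ_{r+1}$ is $x/(1-xa_r)$ times the difference of the two sides of \eqref{rec}. So this matrix is symmetric, that is, $M_rJ_{r+1}=J_rM_r^\T$. Therefore $M_1\cdots M_NJ_{N+1}=J_1M_1^\T\cdots M_N^\T$. Multiplying by $(1,-x)$ and $\binom10$ and cancelling $x$ from this identity of rational functions, we find
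$$
(1,-x)\,M_1\cdots M_N\binom1{\kappa_{N+1}}=\phi(x)\,\langle h|B^*(x)|\mu\rangle.
$$
For $r>\mu_1$ we have $M_r\binom01=\frac{a_r-x}{1-xa_r}\binom01$. Thus the term with $\kappa_{N+1}$ is $O(\theta^N)$, and we let $N\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{HL}}
The claim is
$$
\langle h|B(x_1)\cdots B(x_n)=\Upsilon_n\,\langle h|B^*(x_n)\cdots B^*(x_1).
$$
To pass from $n-1$ to $n$, multiply on the right by $B(x_n)$, move this operator to the left by \eqref{HLcauchy}, and apply Lemma \ref{HLrow}.

It remains to justify the changes in the order of summation. All the sums run over chains of partitions of length at most $L=l(\mu)+n$, on which $h_\lambda$ is bounded by compactness. For two such partitions $\nu\prec\lambda$, all but at most $2L$ indices $r$ have $m_r(\lambda)=m_r(\nu)=0$. Each of those contributes $\bigl(\frac{a_r-x}{1-xa_r}\bigr)^{\epsilon_r}$ to the entry of $B(x)$ or $B^*(x)$, and the remaining factors are bounded. So these entries are $O(\theta^{|\lambda|-|\nu|})$, and a chain whose largest member has size $N$ contributes $O(\theta^N)$. The number of such chains is at most polynomial in $N$, so all sums converge absolutely. \qed

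\section{Reflection equations}

\subsection{The $q$-Hahn weights}
In this section the parameters are generic and come with fixed square roots. Let $V(a,b)$ be a space with basis $|0\rangle,|1\rangle,\dots$. On $V(a_1,b_1)\otimes V(a_2,b_2)$ define
\begin{align*}
W^a|i,j\rangle&=\sum_{p=0}^i\Bigl(\frac{a_2}{b_1}\Bigr)^{\frac p2}\Bigl(\frac{a_1}{a_2}\Bigr)^{\frac j2}\,\frac{g_{i-p}(1,a_2/b_1)\,g_p(1,a_1/a_2)}{g_i(1,a_1/b_1)}\;|i-p,j+p\rangle,\\
W^b|i,j\rangle&=\sum_{p=0}^j\Bigl(\frac{a_1}{b_1}\Bigr)^{\frac p2}\Bigl(\frac{b_1}{b_2}\Bigr)^{\frac{j-p}2}\,\frac{g_{j-p}(1,a_2/b_1)\,g_p(1,b_1/b_2)}{g_j(1,a_2/b_2)}\;|i+p,j-p\rangle.
\end{align*}
In the target space of $W^a$ the labels $a_1,a_2$ are exchanged, and in that of $W^b$ the labels $b_1,b_2$ are exchanged. Put $R=W^aW^b$. These are the maps $\widetilde W^a,\widetilde W^b,\widetilde R$ of \cite{GK26}. A subscript $r$ indicates the action on factors $r,r+1$ of a longer tensor product.

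We use the bulk Yang-Baxter equations in the following form.

\begin{proposition}[\cite{Kor24}]\label{YB}
Two products of the maps $W^a_r,W^b_r$ on $\bigotimes_{r=1}^nV(a_r,b_r)$ are equal if they induce the same permutation of the $a_r$ and the same permutation of the $b_r$.
\end{proposition}

Indeed, these maps fix $|0,\dots,0\rangle$ and intertwine tensor products of evaluation $U_q(L\mathfrak{sl}_2)$-modules \cite[Theorem 3.1]{Kor24}, which are irreducible if no $a_i/b_j$ lies in $q^{-\mathbb Z_{\ge0}}$ \cite[Theorem 4.6]{MY14}. In particular, specializations $b_j=1/a_i$ are allowed.

\subsection{Boundary covectors}
Following \cite{GK26}, define covectors $\omega_{a;\xi,\zeta}$ on $V(a,a^{-1})$ and $K_{a,b;\xi,\zeta}$ on $V(a,b)\otimes V(b^{-1},a^{-1})$ by
$$
\omega_{a;\xi,\zeta}|m\rangle=\sum_{k+l=m}\zeta^{k-l}\,\frac{g_k(1,a\xi/\zeta)\,g_l(1,a\zeta/\xi)}{g_m(1,a^2)},\qquad
K_{a,b;\xi,\zeta}=(\omega_{a;\xi,\zeta}\otimes\omega_{1/b;\zeta,\xi})\,W^b.
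$$
The next lemma is the statement for which \cite{GK26} needs the $q$-Onsager algebra. As in Lemma \ref{key}, we obtain $\omega$ from a monomial covector by attaching one row.

\begin{lemma}\label{swap}
On $V(a,a^{-1})\otimes V(c,c^{-1})$ we have $(\omega_{c;\xi,\zeta}\otimes\omega_{a;\zeta,\xi})\,R=\omega_{a;\xi,\zeta}\otimes\omega_{c;\zeta,\xi}$.
\end{lemma}

\begin{proof}
Put $y=\xi/\zeta$ and add a third factor $V(y,z)$ with generic $z$. The map $W^a_1W^a_2$ takes values in $V(y,a^{-1})\otimes V(a,c^{-1})\otimes V(c,z)$. On that space define the covector
$$
e_{a,c}|i,j,k\rangle=\zeta^i\,(\zeta\sqrt{ya})^{-j}\,(\xi/\sqrt{yc})^k.
$$
Substituting the weights gives
\begin{equation}\label{erow}
e_{a,c}W^a_1W^a_2|i,j,0\rangle=\sum_{s,p}\zeta^{i-2s}\,\frac{g_{i-s}(1,ay)\,g_s(1,a/y)}{g_i(1,a^2)}\cdot\xi^{2p-j}\,\frac{g_p(1,c/y)\,g_{j-p}(1,cy)}{g_j(1,c^2)},
\end{equation}
which is $(\omega_{a;\xi,\zeta}\otimes\omega_{c;\zeta,\xi})|i,j\rangle$.

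Next we compute $e_{c,a}W^b_1W^a_2$ on the domain of $e_{a,c}$. Let $W^a_2$ move $p$ units from the middle factor to the right, and let $W^b_1$ move $s$ units to the left. The factors $g_{j-p}(1,c^2)$ cancel, and
$$
e_{c,a}W^b_1W^a_2|i,j,k\rangle=\sum_{l+p+s=j}e_{a,c}|i,l,k\rangle\,\frac{g_l(1,ac)}{g_j(1,ac)}\Bigl(\frac{\xi}{\sqrt{ya}}\Bigr)^{p+s}g_p(c,a)\,g_s(a,c).
$$
By \eqref{qbin} the generating series of $g_p(c,a)$ and $g_s(a,c)$ are reciprocal. So only $l=j$ contributes, and $e_{c,a}W^b_1W^a_2=e_{a,c}$. Proposition \ref{YB} now gives
$$
e_{c,a}\,W^a_1W^a_2\,R_1=e_{c,a}\,W^b_1W^a_2\,W^a_1W^a_2=e_{a,c}\,W^a_1W^a_2.
$$
Evaluate both ends on $|i,j,0\rangle$ and use \eqref{erow}.
\end{proof}

\subsection{The three equations}

\begin{theorem}[{\cite[Theorems A and B]{GK26}}]\label{refl}
The following identities hold whenever the denominators of their weights are nonzero.
\begin{enumerate}
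\item On $V(a,b)\otimes V(c,a^{-1})\otimes V(b^{-1},c^{-1})$,
$$
(\omega_{a;\xi,\zeta}\otimes K_{c,b;\zeta,\xi})\,W^b_1=(K_{a,b;\xi,\zeta}\otimes\omega_{c;\xi,\zeta})\,W^a_2.
$$
\item On $V(a,b)\otimes V(c,c^{-1})\otimes V(b^{-1},a^{-1})$,
$$
(\omega_{c;\xi,\zeta}\otimes K_{a,b;\zeta,\xi})\,R_1=(K_{a,b;\xi,\zeta}\otimes\omega_{c;\xi,\zeta})\,R_2.
$$
\item On $V(a,b)\otimes V(c,d)\otimes V(d^{-1},c^{-1})\otimes V(b^{-1},a^{-1})$,
$$
(K_{c,d;\xi,\zeta}\otimes K_{a,b;\xi,\zeta})\,R_2R_1=(K_{a,b;\xi,\zeta}\otimes K_{c,d;\xi,\zeta})\,R_2R_3.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
From here the argument is that of \cite{GK26}, given once for all three cases. The entries are rational functions of the square roots of the parameters, so we may assume that these are generic. Each space has the form $\bigotimes_rV(a_r,b_r)$, where the $b_r^{-1}$ are a permutation of the $a_r$. By the definition of $K$, each side of each identity has the form
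$$
(\omega_{s_1;\xi,\zeta}\otimes\omega_{s_2;\zeta,\xi}\otimes\omega_{s_3;\xi,\zeta}\otimes\cdots)\,X,
$$
where $(s_r)$ is an ordering of the $a_r$ and $X$ is a product of maps $W^a_r,W^b_r$ with values in $\bigotimes_rV(s_r,s_r^{-1})$. For a given ordering this covector does not depend on $X$, by Proposition \ref{YB}. By Lemma \ref{swap} it is unchanged if we exchange $s_r$ with $s_{r+1}$ and replace $X$ by $R_rX$. Hence it does not depend on the ordering either.
\end{proof}

\end{document}
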